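\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\rA}{\mathbb{A}}
\newcommand{\rT}{\mathbb{T}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\tX}{\tilde X}
\newcommand{\one}{\mathbf{1}_{n=0}}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Pol}{Pol}

\title{Generating functions of constellations and weighted Hurwitz numbers on orientable surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chapuy and Fang proved that the generating function $L_g$ of bipartite maps of genus $g\ge2$, with all face degrees recorded, is rational in finitely many explicit ``Greek variables''. We extend this to all weighted Hurwitz numbers whose weight $G$ has a rational logarithmic derivative, with no genericity assumption. This range is exact: for any other weight, the series of single Hurwitz numbers is in no positive genus a function of finitely many Greek variables. For $m$-constellations we obtain a formula whose coefficients are rational in $m$, with an explicit constant term and with degree bounds that improve the known ones for $m=2$. At $m=2$, $m=-1$ and $m=\infty$ it becomes the Chapuy/Fang, Goulden/Guay-Paquet/Novak and Goulden/Jackson/Vakil formula, respectively. The proofs use only formal power series.
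\end{abstract}

\section{Introduction}

Since the work of Bender and Canfield~\cite{BC}, generating functions of maps of fixed genus have been known to become rational after a change of variables. Three theorems show that this survives when infinitely many degree parameters $p_1,p_2,\dots$ are recorded. They concern classical Hurwitz numbers (Goulden, Jackson and Vakil~\cite{GJV}), monotone Hurwitz numbers (Goulden, Guay-Paquet and Novak~\cite{GGPN}), and bipartite maps (Chapuy and Fang~\cite{CF}). In each case the series $L_g$ of genus $g\geq 2$ is a rational function of finitely many \emph{Greek variables}, which are linear in the $p_kz^k$ for one auxiliary series $z$. Such variables go back to the moment method for matrix models~\cite{ACKM}. Chapuy and Fang asked for a model containing the three theorems. Fang's thesis treats the functional equation of $m$-constellations, but solves it in higher genus only for $m=2$, see~\cite[Sec.~4.3.6]{Fang}.

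The three models are instances of \emph{weighted Hurwitz numbers}~\cite{GPH}, which depend on a power series $G$. These have been studied mainly through the topological recursion~\cite{EO}, first with finitely many faces~\cite{KZ,ACEH,BDKS1,BDKS2}. The results closest to ours are due to Bonzom, Chapuy, Charbonnier and Garcia-Failde~\cite{BCCG}, and to Bychkov, Dunin-Barkowski, Kazarian and Shadrin~\cite{BDKS3}. They allow any number of faces of bounded degree, and assume generic parameters. They prove in particular that the series with $n\ge1$ roots are rational in the (reparametrized) root variables; \cite{BDKS3} does so whenever $G'/G$ is rational. These papers do not express the unrooted series $L_g$ through finitely many linear forms in the $p_k$. For bipartite maps with two vertex weights, descriptions of $L_g$ follow from~\cite{AC,YZ}.

The purpose of this paper is to find exactly the weights for which a theorem of Chapuy--Fang type holds. They are those for which $G'/G$ is rational (Theorems~\ref{thm:general} and~\ref{thm:converse}). For $G=(1+y)^m$ we make the statement fully explicit (Theorems~\ref{thm:const} and~\ref{thm:genus1}). This settles the case of constellations and places the three theorems above in a single family.

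Several ideas are borrowed. We compare the action of vertex operators on the two sets of variables of a tau function, as in~\cite{BDKS3}. The resulting identity~\eqref{eq:master} is a form of the decomposition of symplectic duality into two $x$--$y$ swaps, found in~\cite{ABDKS1}, and taking polar parts of such an identity is the principle of the recursion in~\cite{ABDKS2}. We give a direct proof, since we need the identity for unbounded degrees. The bookkeeping by degrees and the use of Euler's formula for unrooting come from~\cite{CF}. There the vertex-pointed series is handled by a bijection; here we compute it with an operator of Lascoux and Thibon~\cite{LT}, which works for every weight.

Section~\ref{sec:main} contains the definitions and the statements. Section~\ref{sec:ribbon} derives the functional equation. Section~\ref{sec:rational} treats general weights, Section~\ref{sec:const} treats constellations, and Section~\ref{sec:converse} proves the characterization. Section~\ref{sec:comments} discusses the three classical specializations.

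\section{Weights, constellations, and the main results}\label{sec:main}

\subsection{Weights, constellations}

Let $\KK$ be an algebraically closed field of characteristic $0$. Fix a \emph{weight} $G\in1+y\KK[[y]]$, put $\psi=\log G$, and fix $q(v)=q_1v+\dots+q_Kv^K\in\KK[v]$ with $q_K\neq0$. The series $L_g\in\Lambda:=\KK[[p_1,p_2,\dots]]$ are defined by
\begin{equation}\label{eq:tau}
\tau=\sum_\lambda s_\lambda(p/\hbar)\,s_\lambda(q/\hbar)\prod_{\square\in\lambda}G(\hbar c(\square)),\qquad \log\tau=\sum_{g\ge0}\hbar^{2g-2}L_g .
\end{equation}
Here $s_\lambda$ is the Schur function written in power sums, and $c(\square)$ is the content of a box. That $\log\tau$ has this form is the Riemann--Hurwitz formula, see~\cite{GPH}. The coefficient of $p_\mu=\prod_ip_{\mu_i}$ in $L_g$ is a homogeneous polynomial of degree $|\mu|$ in the $q_k$, where $\deg q_k=k$. Derivatives in the $q_k$ are always taken before specializing them. The case $q(v)=v$ is called the \emph{single} case.

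In the single case with $G=(1+y)^m$ and $m$ a positive integer, $L_g$ counts labelled \emph{$m$-constellations} of genus $g$. These are the transitive tuples $(\sigma_1,\dots,\sigma_m)\in\mathfrak S_n^m$ with
\[\ell(\sigma_1)+\dots+\ell(\sigma_m)+\ell(\sigma_1\cdots\sigma_m)=(m-1)n+2-2g,\]
where $\ell$ counts cycles. Such a tuple has weight $p_\mu/n!$ if its product has cycle type $\mu$. Bipartite maps are the case $m=2$. We omit the size variable $t$ of~\cite{CF}, which is restored by $p_k\to t^kp_k$.

\subsection{Notation for series and changes of variables}\label{sec:notation}

Let $\cR=\KK((1/w))[[p]]$ and $\cO=\KK[w][[p]]\subset\cR$. On $\cR$, a prime denotes $d/dw$, the symbols $[\,\cdot\,]_{\ge0}$, $[\,\cdot\,]_{<0}$, etc.\ select powers of $w$, and $\oint F\,dw=[w^{-1}]F$. Thus $\oint$ is minus the formal residue at $1/w=0$, and it is invariant under changes of local coordinate. Our change of variables is
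\begin{equation}\label{eq:curve}
X=w\exp[\psi(y)]_{\le0},\qquad \tX=w^{-1}\exp[\psi(y)]_{>0},\qquad y=\sum_{k\geq1}p_k[X^k]_{\ge0}+\sum_{k=1}^Kq_k[\tX^k]_{<0},
\end{equation}
with $y=q(1/w)$ at $p=0$. In each degree in $p$, these equations determine successively $[y]_{\ge0}$, $\tX$, $[y]_{<0}$ and $X$. We put $Y=w^{K+1}y'\in\cO$. We will use freely Weierstrass division and preparation in $\cO$.

Suppose now that $\psi'$ is rational. For each pole $a$ of $\psi'$, of order $r_a$, write
\begin{equation}\label{eq:Ma}
w^K(1-y/a)=M_aU_a,
\end{equation}
with $M_a\in\Lambda[w]$ monic of degree $K$ and $U_a$ a unit of $\cO$. Let $M=\prod_aM_a^{r_a}$ and $\nu=1+K\max(0,1+\deg\psi')$. Since $X\tX=G(y)$, we have $X'/X=\psi'(y)y'-\tX'/\tX\in(w^\nu M)^{-1}\cO$. Also $X'/X=w^{-1}+O(w^{-2})$. Hence
\begin{equation}\label{eq:N}
\frac{X'}{X}=\frac{N}{w^\nu M}\quad\text{for a monic }N\in\Lambda[w],\qquad\text{and we set }P=wMN.
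\end{equation}
The \emph{parameters} are $z=[w^1]X$ and the coefficients of $[y]_{<0}$, of the $M_a$ and of $N$. They are finitely many, and the coefficients of $X$ are polynomials in them. The \emph{Greek variables} $\theta_{i,j}$ are the digits in base $P$ of $[y]_{\geq 0}$:
\begin{equation}\label{eq:theta}
\sum_{k\ge1}p_k[X^k]_{\ge0}=\sum_{i\ge0}\ \sum_{0\le j<\deg P}\theta_{i,j}\,w^jP^i .
\end{equation}
Each of them has the form $\sum_kp_k\phi_k$, where the $\phi_k$ are explicit polynomials in the parameters. Finally, $\Delta$ is the determinant of multiplication by $Y$ on the free $\Lambda$-module $\cO/P\cO$. It is a polynomial in the parameters, the $\theta_{0,j}$ and the $\theta_{1,j}$.

\subsection{Generating functions and the main results}

The rooted series are $H_{g,n}=\nabla_1\cdots\nabla_nL_g$, where $\nabla_i=\sum_{k\ge1}X_i^{-k}\partial/\partial p_k$. After the derivatives are taken, we substitute $X_i=X(w_i)$ without changing notation.

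We begin with constellations, where the Greek variables can be replaced by simpler ones. Indices extend multiplicatively to partitions, and $\binom xj=0$ for $j<0$.

\begin{thm}[Constellations, $g\ge2$]\label{thm:const}
Consider the single case with $G=(1+y)^m$, where $m$ is an indeterminate or an element of $\KK\setminus\{0,1\}$. Define $z$ and $\gamma$ by
\[z=(1+\gamma)^{m-1},\qquad\gamma=\sum_{k\ge1}\binom{mk-1}{k}p_kz^k,\]
and for $i\ge0$ put
\[\eta_i=\sum_{k\ge1}k^i\big((m-1)k-1\big)\binom{mk-1}{k}p_kz^k,\qquad \zeta_i=\sum_{k\ge1}\binom{mk-i-2}{k-i}p_kz^k,\]
with $\eta=\eta_0$ and $\zeta=\zeta_0$. Then for $g\ge2$,
\begin{equation}\label{eq:const}
L_g=-\frac{m\,B_{2g}}{2g(2g-2)}+\sum_{\alpha,\beta,a,b}c^{\alpha,\beta}_{a,b}(m)\,\frac{\eta_\alpha\zeta_\beta}{(1-\eta)^a(1+\zeta)^b},
\end{equation}
where $B_{2g}$ is a Bernoulli number and $c^{\alpha,\beta}_{a,b}\in\mathbb Q[m,\frac1{m(m-1)}]$. The sum runs over the finitely many partitions $\alpha,\beta$ and integers $a,b$ such that
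\begin{equation}\label{eq:bounds}
a+b=\ell(\alpha)+\ell(\beta)+2g-2,\qquad 2|\alpha|\le3\big(a-\ell(\alpha)\big),\qquad|\beta|\le b-\ell(\beta).
\end{equation}
For each value of $m$ the coefficients are unique. The variable $\eta_{3g-3}$ occurs for every $m$. The variable $\zeta_{2g-2}$ occurs for $m=2$, hence for all but finitely many $m$.
\end{thm}

\begin{thm}[Constellations, genus $1$]\label{thm:genus1}
With the same notation,
\[L_1=\frac1{24}\log\frac1{1-\eta}+\frac{m^2-1}{24}\log\frac1{1+\zeta}+\frac{m(m-2)}{24}\log(1+\gamma).\]
\end{thm}

\begin{thm}[Main result: general weights]\label{thm:general}
Suppose that $G'/G$ is rational, and let $q$ be arbitrary. Then $\Delta\ne0$. Let $\GG$ be the $\KK$-algebra generated by the parameters, the Greek variables and $1/\Delta$.
\begin{enumerate}
\item[(1)] For $n\ge1$ and $2g-2+n>0$, the series $H_{g,n}$ lies in $\GG[w_i,1/P(w_i);\,1\le i\le n]$.
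\item[(2)] For $g\ge2$, the series $L_g$ lies in $\GG$. In other words, it is a polynomial in the parameters and finitely many Greek variables, divided by a power of $\Delta$.
\end{enumerate}
\end{thm}

For the converse we need a notion that does not depend on our choice of variables. Say that $L\in\Lambda$ is \emph{of finite type} if there are finitely many series $\theta=(\theta_1,\dots,\theta_r)$ in $\Lambda$, and formal power series $R$ and $\phi_{j,k}$ in $r$ variables, such that
\[\theta_j=\sum_{k\ge1}p_k\,\phi_{j,k}(\theta)\quad(1\le j\le r),\qquad L=R(\theta).\]
The formulas of~\cite{GJV,GGPN,CF} are all of this kind. Note that $R$ need not be rational.

\begin{thm}[Main result: the exact range]\label{thm:converse}
Fix $g\ge1$ and any weight $G$. The following are equivalent:
\begin{enumerate}
\item[(i)] $G'/G$ is rational;
\item[(ii)] $L_g$ is of finite type for every polynomial $q$;
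\item[(iii)] $L_g$ is of finite type in the single case;
\item[(iv)] in the single case, the matrix $(\partial^2L_g/\partial p_k\partial p_l)_{k,l\geq1}$ at $p=0$ has finite rank.
\end{enumerate}
\end{thm}

\noindent\textbf{Comments on the statements.}
\begin{itemize}
\item Theorem~\ref{thm:const} sharpens~\cite{CF} even for bipartite maps. In the variables of that paper, it replaces the condition $|\alpha|+|\beta|\le3g-3$ by $|\alpha|+3|\beta|\le3g-3$, and both extreme cases occur. See Section~\ref{sec:comments}.
\item Theorem~\ref{thm:general} covers constellations in which the number of vertices of each colour is recorded. For $G=\prod_c(1+u_cy)^{m_c}$ in the single case, \eqref{eq:curve} becomes
\[X=zw\prod_c(1+b_c/w)^{m_c},\qquad y=\frac1w+\sum_kp_k[X^k]_{\ge0},\]
where $z=\prod_c(u_c/b_c)^{m_c}$, and the $b_c$ are determined by $1+u_c\,y(-b_c)=0$.
\item It also covers ordinary maps ($G=1+y$, $q=v^2$), orbifold Hurwitz numbers, non-integer exponents, and weights with essential singularities. The polynomial $P$ may have multiple roots.
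\end{itemize}

\section{The ribbon equation}\label{sec:ribbon}

In this section $G$ is arbitrary. Until Proposition~\ref{prop:disc}, we forget~\eqref{eq:curve} and regard $X$ and $\tX$ as independent variables. We write
\[\varsigma(v)=e^{v/2}-e^{-v/2},\qquad\cS(v)=\varsigma(v)/v,\qquad D=X\frac{\partial}{\partial X}.\]
A tilde indicates that $(p,X)$ is replaced by $(q,\tX)$.

\subsection{The equation}

Let $f$ be a power series and $k\ge1$. We define operators on the basis $s_\lambda(p/\hbar)$. The operator $E_{-k}[f]$ adds a ribbon of size $k$ in all possible ways, with coefficient $(-1)^{\mathrm{height}}f(\hbar\bar c)$, where $\bar c$ is the mean content of the ribbon. The operator $E_k[f]$ removes a ribbon, with the same coefficient. The operator $C[f]$ is diagonal, with eigenvalue $\sum_{\square\in\lambda}f(\hbar c(\square))$. In particular $E_k[1]=\hbar k\,\partial/\partial p_k$ and $E_{-k}[1]=p_k/\hbar$, by the Murnaghan--Nakayama rule. We use the following classical form of the boson--fermion correspondence (see~\cite{OP,BDKS1}, and~\cite{LT} for the diagonal term):
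\begin{multline}\label{eq:V}
V(X,u):=\exp\Big(\sum_{k\geq1}\frac{\varsigma(k\hbar u)}{k\hbar}p_kX^k\Big)\exp\Big(\sum_{k\geq1}\hbar\varsigma(k\hbar u)X^{-k}\frac{\partial}{\partial p_k}\Big)\\
=1+\varsigma(\hbar u)^2C[e^{uy}]+\varsigma(\hbar u)\sum_{k\ne0}X^{-k}E_k[e^{uy}].
\end{multline}
With $\partial=d/dy$, put $G_k=\exp\big(\frac{\varsigma(k\hbar\partial)}{\varsigma(\hbar\partial)}\psi\big)$. For $k\ge0$ we have $G_k(y)=\prod_{i=1}^kG(y+\hbar(i-\frac{k+1}2))$ and $G_{-k}=1/G_k$.

\begin{prop}[Ribbon equation]\label{prop:ribbon}
For $k\ne0$, we have $E_k[f]\tau=\tilde E_{-k}[G_kf]\tau$.
\end{prop}
\begin{proof}
The contents of a ribbon $\lambda/\mu$ of size $|k|$ are consecutive integers. Hence the content products of $\lambda$ and $\mu$ in~\eqref{eq:tau} differ by the factor $G_{|k|}(\hbar\bar c)$.
\end{proof}

We now expand this equation by genus. Put
\[y=\sum_kp_kX^k-DH_{0,1}\in\KK((1/X))[[p]],\qquad\tilde y=q(\tX)+\sum_kk\tX^{-k}\frac{\partial L_0}{\partial q_k}\in\KK((\tX))[[p]].\]
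On these two rings, $\oint$ is minus the residue at $1/X=0$ and at $\tX=0$, respectively. By Taylor's formula,
\[\log\frac{V\tau}{\tau}=u\cS(\hbar uD)y+\sum_{\substack{g'\geq 0,\ l\ge1\\(g',l)\ne(0,1)}}\frac{\hbar^{2g'-2+l}}{l!}\prod_{i=1}^l\varsigma(-\hbar uD_i)\,H_{g',l}\Big|_{X_1=\dots=X_l=X}.\]
Fix $n\ge0$. We treat $1/X_1,\dots,1/X_n$ as further formal variables, adjoined to $\Lambda$, $\cO$ and $\cR$ like the $p_k$. Define
\[T=e^{-uy}\,\nabla_1\cdots\nabla_n\frac{V\tau}{\tau}-\one,\qquad\tilde T=e^{-u\tilde y}\,\nabla_1\cdots\nabla_n\frac{\tilde V\tau}{\tau}-\one .\]
In both cases the $\nabla_i$ act on the variables $p$. The coefficient $[\hbar^{2g}]T$ is a finite linear combination of nonempty products of the following \emph{blocks}, to each of which we attach an integer $\chi$:
\begin{enumerate}
\item[(a)] $u^{2j+1}D^{2j}y$ with $j\ge1$, and $\chi=-1$;
\item[(b)] $u^{2j+1}D^{2j}\nabla_iy$ with $j\ge0$, and $\chi=0$;
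\item[(c)] $u^{j_1+j_2}D_1^{j_1}D_2^{j_2}H_{0,2}$ evaluated at $(X,X)$, with $j_1,j_2\geq1$, and $\chi=0$;
\item[(d)] $u^{j_1+\dots+j_l}D_1^{j_1}\cdots D_l^{j_l}H_{g',l+|J|}$ evaluated at $(X,\dots,X,(X_i)_{i\in J})$, with $l\geq 1$ and all $j_i\ge1$, and $\chi=2g'-2+l+|J|>0$.
\end{enumerate}
In each product, each of $X_1,\dots,X_n$ occurs in exactly one block. The numbers $\chi+\deg_u$ of the blocks are positive and add up to $2g+n$. Therefore, when $2g-1+n>0$, we have $[\hbar^{2g}u]T=-DH_{g,n+1}$, and the higher powers of $u$ involve only blocks with $\chi<2g-1+n$.

The series $\tilde T$ has a similar description. By homogeneity in $q$, all its blocks other than $u^{2j+1}\tilde D^{2j}\tilde y$ have their coefficient in $\tX^{-1}\KK[\tX^{-1}][[p]]$.

Let $\mathsf Tf=\sum_rf^{(r)}(y)\,[u^r]\frac{T}{u\cS(\hbar u)}$, define $\tilde{\mathsf T}$ likewise, and let $\mathsf S=\cS(\hbar\partial)$.

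\begin{lemma}\label{lem:moments}
For every $k\in\mathbb Z$ and every polynomial $f$,
\begin{equation}\label{eq:moments}
\oint X^k\Big(k\,\mathsf Tf\,\frac{dX}X-\one\,(\mathsf S^{-1}f)(y)\,dy\Big)=-\oint\tX^{-k}\Big(k\,\tilde{\mathsf T}(G_kf)\frac{d\tX}{\tX}+\one\,\big(\mathsf S^{-1}(G_kf)\big)(\tilde y)\,d\tilde y\Big).
\end{equation}
\end{lemma}
\begin{proof}
For $k=0$ both sides vanish. For $k\neq0$ we claim that the left-hand side is $\hbar k\,\nabla_1\cdots\nabla_n(\tau^{-1}E_k[f]\tau)$. For $f=e^{uy}$ this follows from~\eqref{eq:V} and from $k\oint X^ke^{uy}dX/X=-u\oint X^ke^{uy}dy$. Extracting powers of $u$ gives the claim for polynomials. It extends to power series, since each coefficient in $\hbar$, $p$ and the $1/X_i$ involves only finitely many coefficients of $f$. The same computation, with $\oint d\tX/\tX=-1$, identifies the right-hand side with $\hbar k\,\nabla_1\cdots\nabla_n(\tau^{-1}\tilde E_{-k}[G_kf]\tau)$. Now apply Proposition~\ref{prop:ribbon}.
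\end{proof}

\subsection{Genus zero and elimination of the weight}

Proposition~\ref{prop:disc} and Corollary~\ref{cor:cyl} are known in the settings of~\cite{BCCG,BDKS3}. We include the short proofs.

\begin{prop}\label{prop:disc}
Under the change of coordinate $X=G(\tilde y)/\tX$, we have $y=\tilde y$. Moreover there is a coordinate $w$ in which $X,\tX,y$ are given by~\eqref{eq:curve}, and $\KK[\tX^{-1}][[p]]=\cO$.
\end{prop}
\begin{proof}
Take $n=0$, $f=1$ and $\hbar=0$ in~\eqref{eq:moments}. This gives $\oint X^kd(y-\tilde y)=0$ for all $k$, so $y-\tilde y$ does not depend on $X$. It vanishes because $\oint y\,dX/X=0$ and $\oint\tilde y\,dX/X=\oint\tilde y\psi'(\tilde y)d\tilde y-\oint\tilde y\,d\tX/\tX=0$.

Start with $w=1/\tX$, so that $X$ equals $X_0=wG(q(1/w))$ at $p=0$. Suppose that $[X]_{\ge2}$ vanishes in degrees less than $j$ in $p$, and let $Z$ be the part of $X$ of degree $j$. Taking $w+[Z/X_0']_{\ge2}$ as the new coordinate makes $[X]_{\ge2}$ vanish in degree $j$ too. In the limit, $X/w\in\Lambda[[1/w]]$ and $w\tX\in1+w\cO$. Splitting $\psi(y)=\log(X/w)+\log(w\tX)$ gives the first two equations of~\eqref{eq:curve}. The third follows from $y-\sum p_kX^k=O(1/w)$ and $y-q(\tX)\in w\cO$.
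\end{proof}

From now on we work in $\cR$, where $\partial=(1/y')\,d/dw$. Put $\rho=\partial X/X$ and $\tilde\rho=\partial\tX/\tX$, so that $\partial=\rho D$. The weight does not appear in the first identity below.

\begin{thm}\label{thm:master}
We have
\begin{equation}\label{eq:master}
\sum_{r\ge0}(-\partial)^r\Big(\rho\,[u^{r+1}]T+\tilde\rho\,[u^{r+1}]\tilde T\Big)=0 .
\end{equation}
Moreover, with $\mathcal B=\cO[1/w,\psi'(y),\psi''(y),\dots]$,
\begin{equation}\label{eq:linear}
[\hbar^{2g}u]T\in\sum_{j\geq0}D^j\big((Dw)\,\mathcal B\big).
\end{equation}
\end{thm}
\begin{proof}
Since $\tX^{-k}=X^kG^{-k}$, equation~\eqref{eq:moments} reads $\oint X^k\,\Omega(k)f\,dy=0$, where $\Omega(k)$ is the operator
\[\Omega(k)=k\rho\,\mathsf T+k\tilde\rho\,G^{-k}\,\tilde{\mathsf T}\,G_k+\one\big(G^{-k}\,\mathsf S^{-1}G_k-\mathsf S^{-1}\big).\]
At each order in $\hbar$, this is a polynomial $\sum_{j\ge1}k^j\Omega_j$ with coefficients in the ring $\cR[\partial]$ of differential operators. Integration by parts replaces $k$ by $-D$. As $k$ ranges over all integers, the operator $\sum_j(-D)^j\rho^{-1}\Omega_j$ kills every polynomial in $y$, so it is zero. The ring $\cR[\partial]$ has no zero divisors, hence
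\begin{equation}\label{eq:operator}
\sum_{j\ge1}(-D)^{j-1}\rho^{-1}\Omega_j=0 .
\end{equation}
Apply this to the constant $1$. Since $\mathsf T1=[u]T$, $\rho^{-1}=y'Dw$ and $\rho^{-1}\tilde\rho=(\tX'/\tX)Dw$, we obtain~\eqref{eq:linear}.

Equation~\eqref{eq:operator} also shows that $\Omega_1\in\partial\,\cR[\partial]$. The linear map $\sum a_r\partial^r\mapsto\sum(-\partial)^ra_r$ vanishes on $\partial\,\cR[\partial]$, so it kills
\[\Omega_1=\rho\,\mathsf T+\tilde\rho\,\tilde{\mathsf T}+\one\big(\mathsf S^{-1}\circ\hat\psi-\psi\,\mathsf S^{-1}\big),\qquad\text{where }\hat\psi=\mathsf S^{-1}(\psi).\]
It sends both operators in the last bracket to $\hat\psi$, so they cancel. It sends $\rho\mathsf T+\tilde\rho\tilde{\mathsf T}$ to the image under $\mathsf S^{-1}$ of the left-hand side of~\eqref{eq:master}.
\end{proof}

\begin{cor}\label{cor:cyl}
We have
\begin{equation}\label{eq:cyl}
\frac{X'}X\frac{\partial y}{\partial p_k}\Big|_X=-\frac{\tX'}{\tX}\frac{\partial y}{\partial p_k}\Big|_{\tX}=[X^{k-1}X']_{\ge0},\qquad\nabla_iy=\frac{Dw}{w_i-w}.
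\end{equation}
The coefficient of a block (c) is a constant plus a polynomial in the $(D^jw)'$, $j\ge1$. This polynomial is homogeneous of degree $j_1+j_2$ when $(D^jw)'$ is given degree $j$.
\end{cor}
\begin{proof}
The first equality is~\eqref{eq:master} for $n=1$ and $\hbar=0$. Its left side is $X^{k-1}X'+O(w^{-2})$ and its right side is in $\cO$, which gives the second equality. The coefficient of $X_i^{-k}$ in $1/(w_i-w)$ is also $[X^{k-1}X']_{\ge0}$, which gives $\nabla_iy$. It follows that $D_1D_2H_{0,2}=D_1D_2\log\frac{w_1-w_2}{X_1-X_2}$. Divide the numerator and the denominator by $\log(X_1/X_2)$, and expand at $X_1=X_2=X$ in the variables $\log(X_i/X)$. The denominator contributes constants. The numerator contributes homogeneous polynomials in the $D^{j+1}w/Dw=(D^jw)'$.
\end{proof}

For $2g-1+n>0$, define
\[\Sigma_{g,n}=\sum_{r\ge2}(-\partial)^{r-2}\big(\rho\,[\hbar^{2g}u^r]T\big),\qquad h_{g,n}=H_{g,n+1}(w,w_1,\dots,w_n)+\Sigma_{g,n},\]
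and let $\tilde H=\sum_k\tX^{-k}\frac{\partial}{\partial q_k}\nabla_1\cdots\nabla_nL_g\in w\cO$.

\begin{cor}\label{cor:regular}
We have $h_{g,n}+\tilde H\in\Lambda+w^{K+1}\cO[1/Y]$. In particular $h_{g,n}\in\cO[1/Y]$.
\end{cor}
\begin{proof}
By~\eqref{eq:master}, the series $h_{g,n}+\tilde H+\tilde\Sigma_{g,n}$ does not depend on $w$. Write $\cO'=\cO[1/Y]$. We have $\tilde\rho\in w^K\cO'$ and $\partial=w^{K+1}Y^{-1}d/dw$. The blocks (a) of $\tilde T$ have their coefficient in $w^{-K}\cO$ and degree at least $3$ in $u$. The other blocks have their coefficient in $w\cO$. So the term $r=2$ of $\tilde\Sigma_{g,n}$ is in $w^{K+1}\cO'$. For $r\ge3$,
\[\partial^{r-3}\big(\tilde\rho\,[\hbar^{2g}u^r]\tilde T\big)\in w^{K(r-2-\lfloor r/3\rfloor)}\cO'\subset\cO',\]
and one more application of $\partial$ lands in $w^{K+1}\cO'$.
\end{proof}

\section{Rational structure and proof of Theorem~\ref{thm:general}}\label{sec:rational}

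In this section $\psi'$ is rational. By~\eqref{eq:Ma}, we have $\mathcal B\subset\cO[1/(wM)]$.

\subsection{The rooted series}

\begin{lemma}
$\Delta\ne0$.
\end{lemma}
\begin{proof}
Set $p_k=0$ for $k\ge2$. Then $\Delta=\prod Y(b)$, where $b$ runs over the roots of $P$, which are Puiseux series in $p_1$ of nonnegative valuation. Suppose that $Y(b)=0$. Since $Y(0)=-Kq_K$, the series $b$ has a nonzero constant term, and $y'(b)=0$.

If $M(b)\ne0$, then $N(b)=0$, so $\tX'/\tX=\psi'(y)y'-X'/X$ vanishes at $b$. This is impossible because $w\tX'/\tX$ is a unit of $\cO$. Hence $y(b)=a$ for some pole $a$. Differentiating in $p_1$, we see that $\partial y/\partial p_1$ vanishes at $b$. Since $y'(b)=0$, this holds whether $w$ or $\tX$ is kept fixed. But $(\tX'/\tX)\,\partial y/\partial p_1|_{\tX}=-z\ne0$ by~\eqref{eq:cyl}, a contradiction.
\end{proof}

If a ring $\mathbb B$ contains the coefficients of $P$, let $\mathbb B[w]_P$ be the ring of series $F=\sum_{i\ge i_0}F_iP^i$ with $F_i\in\mathbb B[w]$ and $\deg F_i<\deg P$. Put $\Pol F=\sum_{i<0}F_iP^i$ and $\Res_PF\,dw=\oint\Pol F\,dw$. The operator $\Pol$ commutes with $d/dw$, and $\Res_P$ kills derivatives.

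By the Cayley--Hamilton theorem, $Y$ is invertible modulo $P$ once $\Delta$ is inverted. So division by $P$ gives a morphism $\cO[1/P,1/Y]\to\Lambda[1/\Delta][w]_P$. The operator $\Pol$ vanishes on $\cO[1/Y]$, and it coincides with $[\,\cdot\,]_{<0}$ on $\cO[1/P]$.

\begin{prop}[The recursion]\label{prop:rec}
For $2g-1+n>0$, we have $H_{g,n+1}=-\Pol\Sigma_{g,n}$, and Theorem~\ref{thm:general}(1) holds for $H_{g,n+1}$.
\end{prop}
\begin{proof}
We use induction on $2g-1+n$. By~\eqref{eq:N} and~\eqref{eq:theta}, the expansions of $y$, $1/y'$, $X'/X$ and $Dw=X/X'$ lie in $\GG[w]_P$. We also have
\[\frac1{w_i-w}=\frac{P(w_i)-P(w)}{w_i-w}\sum_{j\geq0}\frac{P(w)^j}{P(w_i)^{j+1}}.\]
Apply Corollary~\ref{cor:cyl} to the blocks (b) and (c), and the induction hypothesis to the blocks (d). We find that $\Sigma_{g,n}$ belongs to $\cO[1/P,1/Y]$, and that its expansion has coefficients in $\GG[w_i,1/P(w_i)]$.

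By~\eqref{eq:linear}, the derivative $H'_{g,n+1}$ lies in $\cO[1/P]$. It contains only negative powers of $w$, so it equals its polar part. Corollary~\ref{cor:regular} gives $\Pol h'_{g,n}=0$, hence $H'_{g,n+1}=-(\Pol\Sigma_{g,n})'$. Both $H_{g,n+1}$ and $\Pol\Sigma_{g,n}$ vanish at $w=\infty$, and the result follows.
\end{proof}

\subsection{Unrooting step}

\begin{lemma}\label{lem:phi}
Let $Q=wM$, and let $\phi$ be a rational function whose finite poles are poles of $\psi'$. Then $\phi(y)\in\cO[1/Q]$, and its expansion in base $Q$ lies in $\GG[w]_Q$.
\end{lemma}
\begin{proof}
Since $Q$ divides $P$, the expansion of $y$ lies in $\GG[w]_Q$. By~\eqref{eq:Ma}, so does that of each $U_a$, and it suffices to show that $U_a$ is invertible in $\GG[w]/(Q)$. We check this modulo each factor of $Q$.

Modulo $w$ we have $M_aU_a\equiv-q_K/a$. This also shows that $M_a(0)$ is a unit of $\GG$, so that $w$ is invertible modulo each $M_a$. Modulo $M_{a'}$, for another pole $a'$, we have $M_aU_a\equiv w^K(1-a'/a)$. Modulo $M_a$, differentiating~\eqref{eq:Ma} gives $wM_a'U_a\equiv-Y/a$. In the three cases the right-hand side is invertible.
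\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}(2)]
Let $f(y)=y\psi'(y)$. Applying $\hbar\,\partial/\partial\hbar$ to~\eqref{eq:tau} gives Euler's formula in the form
\[(2g-2)L_g=[\hbar^{2g-2}]\frac{C[f]\tau}{\tau}-\sum_kp_k\frac{\partial L_g}{\partial p_k}-\sum_kq_k\frac{\partial L_g}{\partial q_k}.\]
We show that the three terms lie in $\GG$. Throughout, $n=0$.

The second term is $\oint yH_{g,1}\,dX/X$, which lies in $\GG$ by Proposition~\ref{prop:rec}.

The third term is $-\Res_{w=0}y\tilde H\,d\tX/\tX$. The form $y\,d\tX/\tX$ has a pole of order $K+1$ at $0$, without residue. By Corollary~\ref{cor:regular}, the term equals $\Res_{w=0}y\,h_{g,0}\,(\psi'(y)dy-dX/X)$. It lies in $\GG$, because $q_K$ and $M(0)$ are units of $\GG$.

For the first term, write $\cS(v)^{-2}=\sum_jt_jv^{2j}$. Put $F=\sum_{j\ge0}t_j\hbar^{2j-2}f^{(2j-2)}$, where $f^{(-2)}$ is a second primitive of $f$. Then $\varsigma(\hbar\partial)^2F=f$, and the coefficient of $X^0$ in~\eqref{eq:V} gives
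\[\frac{C[f]\tau}{\tau}=\oint F(y)\frac{dX}X-F(0)+\oint\sum_{r\ge1}F^{(r)}(y)\,\rho\,[u^r]T\,dy .\]
Integrate the term $r=1$ by parts, using $\rho[\hbar^{2g'}u]T=-\partial H_{g',1}$. The last integral then involves only $F''$ and its derivatives, whose coefficients are rational. Its integrand thus lies in $\cO[1/P]$ at each order, and we may replace $\oint$ by $\Res_P$. Integrating the other terms by parts, we obtain
\[[\hbar^{2g-2}]\frac{C[f]\tau}{\tau}=t_g\Big(\oint f^{(2g-2)}(y)\frac{dX}X-f^{(2g-2)}(0)\Big)+\sum_{j=0}^{g-1}t_j\Res_Ph_{g-j,0}\,f^{(2j)}(y)\,dy .\]
The series $h_{g-j,0}\in\GG[w]_P$ has no polar part, so it can be replaced here by a long enough truncation, which is an element of $\GG[w]$. All the integrands then lie in $\cO[1/Q]$, and Lemma~\ref{lem:phi} shows that their integrals lie in $\GG$.
\end{proof}

\section{Greek variables of constellations and proof of Theorems~\ref{thm:const} and~\ref{thm:genus1}}\label{sec:const}

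We now take $G=(1+y)^m$ in the single case, with $m$ an indeterminate. All constants will lie in $\rA=\mathbb Q[m,\frac1{m(m-1)}]$, so the results can be specialized at any $m\ne0,1$.

\subsection{Poles and degrees}

Equation~\eqref{eq:Ma} reads $w(1+y)=(w+b)U$, with $U(0)=1/b$. Hence $X=b^{-m}w(1+b/w)^m$. We take $w/b$ as the new variable and still call it $w$. This affects neither $\Pol$ nor the expressions of the blocks. With $z=b^{1-m}$, we get
\[X=zw\Big(1+\frac1w\Big)^m,\qquad y=\frac1{bw}+\sum_kp_k[X^k]_{\ge0},\qquad Dw=\frac{w(w+1)}{w+1-m}.\]
The value of $[X^k]_{\ge0}$ at $w=-1$ is $\binom{mk-1}kz^k$. So the condition $y(-1)=-1$ gives $1/b=1+\gamma$, and $z$ is the series of Theorem~\ref{thm:const}.

The roots of $P$ are $0$, $w_+=m-1$ and $w_-=-1$. For a sign $\sigma$, expand $y'=\sum_{j\geq0}y_{\sigma,j}(w-w_\sigma)^j$. Let $\rT=\rA[y_{\pm,j},1/y_{\pm,0}]$, where the $y_{\pm,j}$ are treated as independent variables (Lemma~\ref{lem:nabla} shows that they are). Let $\cV$ be the $\rA$-span of the $(w-w_\pm)^{-k}$, $k\ge1$.

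The \emph{Greek degree} is the total degree in the $y_{\pm,j}$. Put $\kappa_+=3$ and $\kappa_-=1$. The \emph{pole degree} $\deg_\sigma$ is defined by
\[\deg_\sigma y_{\sigma,j}=j+\kappa_\sigma,\qquad\deg_\sigma(w_i-w_\sigma)^{-1}=1,\]
the generators of the opposite sign having degree $0$. The pole degree of a sum of monomials is the largest of their degrees.

\begin{prop}\label{prop:degrees}
For $n\geq1$ and $2g-2+n>0$, the series $H_{g,n}$ lies in $\rT\otimes\cV^{\otimes n}$. It is homogeneous of Greek degree $2-2g-n$, and $\deg_\pm H_{g,n}\le0$.
\end{prop}
\begin{proof}
We argue by induction, using Proposition~\ref{prop:rec}. The series $\Pol\Sigma_{g,n}$ is the sum of the polar parts of $\Sigma_{g,n}$ at $0$, $w_+$ and $w_-$.

At $w=0$, the blocks (a) have at most a simple pole and the other blocks are regular. Moreover $\rho=O(w)$, and $\partial$ raises the order by at least $1$. The $r$-th term of $\Sigma_{g,n}$ therefore has order at least $r-1-\lfloor r/3\rfloor\ge0$. So there is no pole at $0$.

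At $w_\sigma$, expand in $\epsilon=w-w_\sigma$, with $\deg_\sigma\epsilon=-1$ and $\deg_{-\sigma}\epsilon=0$. This expansion raises neither pole degree, and all the blocks have $\deg_{-\sigma}\le0$. Write $\kappa=\kappa_\sigma$. The series $(y')^{\pm1}$ have $\deg_\sigma$ equal to $\pm\kappa$, and the series $(Dw)^{\pm1}$ have $\deg_\sigma$ equal to $\pm(\kappa-2)$. Hence $D$, $\partial$ and multiplication by $\rho$ raise $\deg_\sigma$ by at most $\kappa-1$, $1-\kappa$ and $2-2\kappa$, respectively. They do not raise $\deg_{-\sigma}$.

By Corollary~\ref{cor:cyl} and the induction hypothesis, a block of degree $r$ in $u$ has $\deg_\sigma\le r(\kappa-1)$. For the constants in the blocks (c), this uses $\kappa\geq1$. So the $r$-th term of $\Sigma_{g,n}$ has $\deg_\sigma$ at most
\[(r-2)(1-\kappa)+(2-2\kappa)+r(\kappa-1)=0.\]
Finally, a block has Greek degree $-\chi$. The $r$-th term thus has Greek degree $-(2g+n-r)-(r-1)=1-2g-n$, as required.
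\end{proof}

\subsection{The Greek variables and the action of $\nabla$}

For $f\in\cV$, write $f=\sum_{k\geq1}f_k(z/X)^k$, with $f_k\in\rA$, and put
\[\langle f\rangle=\sum_\sigma\Res_{w_\sigma}f\,dy,\qquad f_*=\frac1{w-w_+},\qquad f^\flat=-Df+(m-1)f'(0)f_*\in\cV.\]
Note that $y_{\sigma,j}=\langle(w-w_\sigma)^{-j-1}\rangle$ and that $(f^\flat)'(0)=0$. We write $\nabla=\sum_kX^{-k}\partial/\partial p_k$.

\begin{lemma}\label{lem:nabla}
We have $\langle f\rangle=f'(0)+\sum_kf^\flat_k\,p_kz^k$, and
\[\nabla\log z=\frac{(m-1)^2}{1-\eta}f_*,\qquad\nabla\langle f\rangle=f^\flat+\langle f^\flat\rangle\nabla\log z .\]
For each $m\ne0,1$, the linear parts in $p$ of $\log z$ and of the $y_{\pm,j}$ are linearly independent.
\end{lemma}
\begin{proof}
The integral $\oint f\,dy=\sum_kkf_kp_kz^k$ is the sum of the residues at $w_\pm$ and at $0$. Hence
\begin{equation}\label{eq:pairing}
\langle f\rangle=(1+\gamma)f'(0)+\sum_kkf_kp_kz^k.
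\end{equation}
Since $f_*\,dX/X=dw/(w(w+1))$, we have $(m-1)(f_*)_k=(m-1)\binom{mk-1}{k-1}=\binom{mk-1}k$. This gives the first formula. Next,
\[(1+\gamma)\nabla\log z=(m-1)\nabla\gamma=(m-1)^2f_*+(\eta+\gamma)\nabla\log z,\]
which gives the second. The third follows by differentiating the first and applying~\eqref{eq:pairing} to $f^\flat$.

A relation between the linear parts would give $Df=cf_*$ for some $f\in\cV$ and some constant $c$. Since $dw/(w(w+1))$ is not exact, this forces $c=0$ and $f=0$.
\end{proof}

Define elements of $\cV$ by
\begin{gather*}
f_0^+=-(m-1)^2f_*,\qquad f_1^+=-(f_0^+)^\flat,\qquad f_{i+1}^+=(f_i^+)^\flat=-Df_i^+\quad(i\geq1),\\
f_0^-=-\frac1{w+1},\qquad(f_i^-)'=-\frac{w}{(w+1)^{i+2}}\quad(i\ge1),
\end{gather*}
and put $\vartheta_i^\sigma=\langle f_i^\sigma\rangle$. Using~\eqref{eq:pairing} and $kf_k=-\oint w^k(1+1/w)^{mk}df$, we find
\[\vartheta_0^+=1-\eta,\qquad\vartheta_0^-=1+\zeta,\qquad\vartheta_i^+=\eta_i,\qquad\vartheta_i^-=\zeta_i\quad(i\ge1).\]
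The only pole of $f_i^+$ is $w_+$, of order $2i+1$, and the only pole of $f_i^-$ is $w_-$, of order $i+1$. The leading coefficients are units of $\rA$. So the $\vartheta_i^\pm$ and the $y_{+,2i+1}$ are obtained from the $y_{\pm,j}$ by an invertible triangular linear substitution. It preserves the pole degrees if we set
\begin{equation}\label{eq:degtheta}
\deg_+\vartheta_i^+=2i+3,\qquad\deg_-\vartheta_i^-=i+1.
\end{equation}

\subsection{Integration}

Let $g\ge1$ and $H=H_{g,1}$. The elements of $\mathcal B$ are regular at $w_+$, so~\eqref{eq:linear} gives $H\in\sum_jD^j\Lambda[[w-w_+]]$. The space $\Lambda[[w-w_+]]+\sum_j\Lambda\,D^jf_*$ is stable under $D$, hence the polar part of $H$ at $w_+$ is a combination of the $f_i^+$. By Proposition~\ref{prop:degrees} and triangularity, $H$ lies in the $\rT$-span of the $f_i^\pm$.

This span also has the basis formed by $f_*$ and the $(f_i^\pm)^\flat$. Indeed, $(f_i^-)^\flat$ has a pole of order $i+1$ at $w_-$, with a unit as leading coefficient, and at most a simple pole at $w_+$. By Lemma~\ref{lem:nabla}, we can therefore write $\nabla L_g=H=\sum R_i^\sigma\nabla\vartheta_i^\sigma+R\,\nabla\log z$, that is,
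\begin{equation}\label{eq:dL}
dL_g=\sum_{\sigma,i}R_i^\sigma\,d\vartheta_i^\sigma+R\,d\log z .
\end{equation}
The sum is finite, and $R_i^\sigma,R\in\rT$ are homogeneous of Greek degrees $1-2g$ and $2-2g$, respectively.

By Lemma~\ref{lem:nabla}, any finite set of the series $\log z$, $\vartheta_i^\pm$, $y_{+,2i+1}$ is part of a system of formal coordinates. The form~\eqref{eq:dL} is closed, and its coefficients do not involve $z$. It follows that the $R_i^\sigma$ do not involve the $y_{+,2i+1}$, and that $R$ is constant.

Suppose that $g\ge2$. Then $R=0$ by homogeneity. Closedness and Euler's identity give $d\big(\sum R_i^\sigma\vartheta_i^\sigma\big)=(2-2g)\,dL_g$. Put $f=\sum R_i^\sigma f_i^\sigma$, so that $\sum R_i^\sigma\vartheta_i^\sigma=\langle f\rangle$ and $H=-Df+cf_*$ with $c\in\rT$. Integrating by parts, we get, for some constant $c_g$,
\begin{equation}\label{eq:dilaton}
(2-2g)(L_g-c_g)=\sum_{\sigma,i}R_i^\sigma\vartheta_i^\sigma=\sum_\sigma\Res_{w_\sigma}\big(y-y(w_\sigma)\big)H\,\frac{dX}X .
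\end{equation}
The last expression has the shape of the free energy of~\cite{EO}. It is homogeneous of Greek degree $2-2g$. At $w_\sigma$, the series $(y-y(w_\sigma))X'/X$ has $\deg_\sigma\le(\kappa_\sigma-1)+(2-\kappa_\sigma)=1$, and taking the residue lowers $\deg_\sigma$ by $1$. By Proposition~\ref{prop:degrees}, both pole degrees of $L_g-c_g$ are thus at most $0$. In view of~\eqref{eq:degtheta}, these are exactly the conditions~\eqref{eq:bounds}. Uniqueness follows from the independence in Lemma~\ref{lem:nabla}.

Suppose now that $g=1$. In a monomial of $H$, let $-\chi_\sigma$ be the total degree in the $y_{\sigma,j}$. By Proposition~\ref{prop:degrees}, we have $\chi_++\chi_-=1$, and the order of the pole at $w_\sigma$ plus the sum of the indices $j$ of the factors $y_{\sigma,j}$ is at most $\kappa_\sigma\chi_\sigma$. In particular $\chi_\pm\geq0$. So $H$ has a pole of order at most $\kappa_\sigma$ at $w_\sigma$, and the coefficient of that order is a constant multiple of $1/y_{\sigma,0}$. Hence $R_i^\sigma=0$ for $i\geq1$, and $R_0^\sigma\in\rA/\vartheta_0^\sigma$. By~\eqref{eq:dL}, $L_1$ is a linear combination of $\log(1-\eta)$, $\log(1+\zeta)$ and $\log(1+\gamma)$.

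\subsection{One face, and the remaining constants}

As in~\cite{GGPN}, we read the constants from the linear part of $L_g$. Set $p=0$ and use the coordinate $y=1/w$, so that $X=(1+y)^m/y$ and $\rho=\frac m{1+y}-\frac1y$. Only hooks contribute to $[p_k]\tau$, which gives
\[\hbar^2k^2[p_k]\tau=\sum_{i+j=k-1}\frac{(-1)^j\,G_k(\hbar\frac{i-j}2)}{i!\,j!\,\hbar^{k-1}}=\Res_{y=0}X_{[k]}\,dy,\qquad X_{[k]}:=\exp\Big(\frac{\varsigma(k\hbar\partial)}{\varsigma(\hbar\partial)}\log X\Big).\]
Indeed, the middle sum is the sum of the residues of $X_{[k]}=G_k(y)/\prod_{i=1}^k(y+\hbar(i-\frac{k+1}2))$ at the zeros of the denominator, and on the right we expand in $\hbar$ first. Thus
\begin{equation}\label{eq:oneface}
k^2[p_k]L_g=\Res_{y=0}[\hbar^{2g}]X_{[k]}\,dy .
\end{equation}

\begin{proof}[End of the proof of Theorem~\ref{thm:genus1}]
We have $[\hbar^2]X_{[k]}=\frac{k^3-k}{24}X^k\partial\rho$, so
\[[p_k]L_1=\frac{k^2-1}{24k}\left(\binom{mk}{k+1}-m\binom{mk-2}{k-1}\right)=\frac{m(k-1)((m-1)k-2)}{24(mk-1)}\binom{mk-1}k .\]
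The stated combination of logarithms has the same coefficient of $p_k$. The linear parts of the three logarithms are independent, so this determines the combination.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{thm:const}]
Write $\cS(v)^{-1}=\sum_je_jv^{2j}$ and $[\hbar^{2g}]X_{[k]}=X^k\sum_{j=1}^{3g}k^jA_j$. The $A_j$ are rational functions of $y$, with poles only at $0$ and $-1$, and they are $O(y^{-2g})$ at infinity. Since $\log X_{[k]}$ is odd in $k$,
\[A_1=e_g\,\partial^{2g-1}\rho,\qquad A_2=\frac12\sum_{0<i<g}e_ie_{g-i}\,\partial^{2i-1}\rho\;\partial^{2g-2i-1}\rho,\qquad A_{3g}=\frac{(\partial\rho)^g}{24^g\,g!}.\]
Put $H^*=e_g\,\partial^{2g-2}\rho-\sum_{j\ge2}(-D)^{j-2}(A_j/\rho)$. Integration by parts gives, for $k\ne0$ and at any point where $X^k$ has a Laurent expansion,
\begin{equation}\label{eq:Hstar}
\Res X^kH^*\frac{dX}X=-\frac1{k^2}\Res\,[\hbar^{2g}]X_{[k]}\,dy .
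\end{equation}
At $y=0$ the left side is $-[X^{-k}]H^*$, and the right side vanishes for negative integers $k$. So~\eqref{eq:oneface} gives $H=H^*-[X^0]H^*$. Since $\sum_{i=0}^ge_ie_{g-i}=t_g=-(2g-1)B_{2g}/(2g)!$, a further integration by parts gives
\[[X^0]H^*=\Res_{y=0}\big(A_2-e_g\,\rho\,\partial^{2g-2}\rho\big)dy=-\frac{t_g}2\Res_{y=0}\rho\,\partial^{2g-2}\rho\,dy=m(2g-2)!\,t_g=-\frac{mB_{2g}}{2g}.\]
Hence $H=mB_{2g}/(2g)+O(y^{1-2g})$ at $y=\infty$.

\emph{The constant term.} The form $H\,dX/X=-df+c\,dw/(w(w+1))$ has no residue at $w_+$. So the right side of~\eqref{eq:dilaton} is the sum of the residues at $w_\pm$ of $(1+y)H\,dX/X=(m-1-1/y)H\,dy$. The only other pole of this form is $y=\infty$, so the sum equals $-mB_{2g}/(2g)$. Since $L_g$ vanishes at $p=0$, we get $c_g=-mB_{2g}/(2g(2g-2))$.

\emph{The extreme terms.} At $p=0$ we have $H=\sum R_i^\sigma(f_i^\sigma)^\flat$. Since $A_{3g}$ does not vanish at $w_+$, the pole of $H$ there has order exactly $6g-3$. Hence $R^+_{3g-3}\ne0$.

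Now let $m=2$ and $k=g-\frac12$, so that $X^k$ vanishes to order $2g-1$ at $y=-1$. If~\eqref{eq:Hstar} is nonzero at this point, then $H$ has there a pole of order at least $2g-1$, and $R^-_{2g-2}\ne0$. Put
\[\Pi_k(v)=\exp\Big(\frac{\varsigma(k\partial_v)}{\varsigma(\partial_v)}\log v\Big)\in v^k\,\mathbb Q[k][[v^{-2}]],\qquad r_k=[v^{-1}]\Pi_k^2,\qquad r_k'=[v^{-1}]v^2\Pi_k^2.\]
The right side of~\eqref{eq:Hstar} at $y=-1$ is a nonzero multiple of $r_k$. With $l=\frac{k+1}2$, the identity $\Pi_{k+1}(v+\frac12)=(v+l)\Pi_k(v)$ holds for integers $k\geq0$, hence for all $k$. For half-integers $k$ the series $\Pi_k^2$ is odd, and $[v^{-1}]$ is invariant under translation. Therefore
\[r_{k+1}=r_k'+l^2r_k,\qquad0=[v^{-1}]v\,\Pi_{k+1}^2=(2l+\tfrac12)r_k'+\tfrac12l^2r_k .\]
So $r_{k+1}=\frac{(k+1)^3}{2(2k+3)}r_k$. Since $r_{-1/2}=1$, we conclude that $r_{g-1/2}\ne0$.
\end{proof}

\section{Finite type and proof of Theorem~\ref{thm:converse}}\label{sec:converse}

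The implication (ii)$\Rightarrow$(iii) is trivial. If (iii) holds and $\lambda_j$ is the linear part of $\theta_j$, then the quadratic part of $L_g$ is $\sum_{j=1}^r\lambda_j\mu_j$ for some linear forms $\mu_j$. This gives (iv). Two implications remain.

\subsection{Proof that (i) implies (ii)}

We return to the notation of Section~\ref{sec:notation}. Let $\pi$ be the vector of parameters. Fix $s\ge\nu+K$, and let $\theta$ be the vector of the $\theta_{i,j}$ with $i<s$.

\begin{lemma}\label{lem:param}
The parameters are formal power series in $\theta$.
\end{lemma}
\begin{proof}
Let $\hat y=[y]_{<0}+\sum_{i<s}\theta_{i,j}w^jP^i$. Apply to $\hat y$ the formulas that give $X$, $\tX$, $M_a$ and $N$ in terms of $y$, and then form $\sum q_k[\tX^k]_{<0}$. This produces a new vector of parameters $\Phi(\pi,\theta)$, where $\Phi$ is a formal power series in $\pi-\pi|_{p=0}$ and $\theta$.

We have $\hat y-y\in P^s\cO$, so the $M_a$ are unchanged. Also $\psi^{(j)}(y)\in(w^\nu M)^{-j}\cO$ for $j\geq1$, so Taylor's formula gives $\psi(\hat y)-\psi(y)\in w^K\cO$. Hence $X$ and the $[\tX^k]_{<0}$, $k\le K$, are unchanged too, and $\pi=\Phi(\pi,\theta)$.

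Now $\Phi(\pi,0)$ depends only on the component $[y]_{<0}$ of $\pi$, and its own component $[y]_{<0}$ is the constant $q(1/w)$. So the Jacobian matrix $\partial\Phi/\partial\pi$ is nilpotent at the origin, and the implicit function theorem applies.
\end{proof}

By~\eqref{eq:theta} and the lemma, $\theta$ satisfies a system of the required form. It remains to show that $L_g$ is a power series in $\theta$. Choose $s$ so large that $P^sH_{g,1}X'/X\in\cO$.

At $p=0$, the polynomials $1$ and $[X^k]_{\ge0}$, $k\geq1$, span $\KK[w]$. So the entries of $\theta$ other than $\theta_{0,0}$ have independent linear parts, and we complete them into a system of formal coordinates. Let $\delta$ be the derivative along one of the added coordinates. The relation $\oint y\,dX/X=0$ reads
\[\theta_{0,0}+\sum_{j\ge1}\theta_{0,j}\oint w^j\frac{dX}X=0.\]
By Lemma~\ref{lem:param}, applying $\delta$ gives $(1+O(p))\,\delta\theta_{0,0}=0$. Thus $\delta$ kills $\theta$, hence also $\pi$ and $X$, and $\delta y\in P^s\cO$. Therefore
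\[\delta L_g=\sum_k\delta p_k\,[X^{-k}]H_{g,1}=\oint H_{g,1}\,\delta y\,\frac{dX}X=0 ,\]
which proves (ii).

\subsection{Proof that (iv) implies (i)}

We work in the single case at $p=0$, where $\tX=y$ and $X=G(y)/y$. We first recover the closed formula of~\cite{BDKS1} for two faces. Commuting the exponentials in~\eqref{eq:V} gives, with $\varsigma_i=\varsigma(\hbar u_i)$,
\[\tilde V(y_1,u_1)\tilde V(y_2,u_2)\,1=e^{(\varsigma_1y_1+\varsigma_2y_2)/\hbar}(1+\varsigma_1\varsigma_2\mathcal Q),\qquad\mathcal Q=\sum_{j\ge0}\frac{(y_1y_2)^{j+1}\,\varsigma\big(\hbar\frac{u_1+u_2}2\big)^{2j}}{(y_1-y_2)^{2j+2}},\]
expanded in powers of $y_2/y_1$. For $k,l\in\mathbb Z$ put
\[c_{k,l}=[\hbar^{2g}y_1^ky_2^l]\;G_k(\partial_{u_1})G_l(\partial_{u_2})\big(e^{(\varsigma_1y_1+\varsigma_2y_2)/\hbar}\mathcal Q\big)\Big|_{u_1=u_2=0}.\]
Clearly $c_{k,l}=0$ if $l\le0$ or $k=0$. Otherwise, Proposition~\ref{prop:ribbon} applied twice shows that $c_{k,l}$ is the coefficient of $\hbar^{2g}$ in $E_l[1]E_k[1]\tau-E_l[1]\tau\cdot E_k[1]\tau$ at $p=0$. This is $0$ for $k<0$, since $g\ge1$, and it is $kl\,\partial^2L_g/\partial p_k\partial p_l$ for $k>0$. Let $W=\sum c_{k,l}X_1^{-k}X_2^{-l}$ and $\mathbb F=\KK((y))$. Hypothesis (iv) says that $W$ lies in the subring $\mathbb F\otimes_\KK\mathbb F$ of $\KK((y_1))((y_2))$.

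Next we compute the leading pole of $W$ on the diagonal. Using $f(\partial_u)(u^re^{uy})|_{u=0}=f^{(r)}(y)$, we can write
\[c_{k,l}=[y_1^ky_2^l]\;G(y_1)^kG(y_2)^l\sum_{i,j,n}k^il^j\frac{A_{i,j,n}}{(y_1-y_2)^n},\qquad A_{i,j,n}\in\mathbb F\otimes_\KK\mathbb F,\]
where the sum is finite. Each power of $u_1$ or $u_2$ produces at most one power of $k$ or $l$. A factor $\hbar^2$ taken from $\mathcal Q$ thus adds at most $4$ to $i+j+n$. One taken from the exponential, from $G_k$ or from $G_l$ adds at most $3$. So $i+j+n\le4g+2$, and the terms with equality add up to
\[\frac{(y_1y_2)^{g+1}\big(k\psi'(y_1)+l\psi'(y_2)\big)^{2g}}{4^g\,(y_1-y_2)^{2g+2}}.\]
Put $J=1-y\psi'$ and $\phi=y\psi'/J$, so that $-D=(y/J)\,\partial$. By Lagrange inversion,
\[W=\sum_{i,j,n}(-D_1)^i(-D_2)^j\frac{A_{i,j,n}}{J(y_1)J(y_2)(y_1-y_2)^n}.\]
Hence $(y_1-y_2)^{4g+2}W$ is an element of $\mathbb F\otimes_\KK\mathbb F$ which is congruent, modulo $y_1-y_2$, to a nonzero constant times
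\[\frac{(y_1y_2)^{g+1}}{J(y_1)J(y_2)}\big(\phi(y_1)-\phi(y_2)\big)^{2g}.\]
Since $W$ itself lies in this ring, $(\phi\otimes1-1\otimes\phi)^{2g}$ vanishes in the quotient
\[(\mathbb F\otimes_\KK\mathbb F)/(y_1-y_2)=\mathbb F\otimes_{\KK(y)}\mathbb F.\]
A tensor product of field extensions in characteristic $0$ has no nonzero nilpotent element. So $\phi\otimes1=1\otimes\phi$, which means that $1$ and $\phi$ are linearly dependent over $\KK(y)$. Thus $\phi$ is rational, and so is $\psi'=\phi/(y(1+\phi))$. This completes the proof of Theorem~\ref{thm:converse}.

\section{Final comments}\label{sec:comments}

We first explain how the three classical formulas sit inside~\eqref{eq:const}.

For $m=2$, our $z,\gamma,\eta,\zeta,\eta_i$ are those of~\cite{CF}. The variable called $\zeta_i$ there is a nonzero multiple of
\[\sum_k\binom{2k-2i-2}{k-i-1}p_kz^k=\sum_{j=0}^{i-1}(-1)^{i-1-j}\binom{i-1}j\zeta_{2i-j}.\]
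By uniqueness, substituting this in the formula of~\cite{CF} gives~\eqref{eq:const}. Comparing leading terms, we see that in the variables of~\cite{CF} the bounds are $2|\alpha|\le3(a-\ell(\alpha))$ and $2|\beta|\le b-\ell(\beta)$. They imply $|\alpha|+3|\beta|\le3g-3$, and both $\alpha=(3g-3)$ and $\beta=(g-1)$ occur. For $g=2$ our constant term is $1/120$, as in the example computed there.

For $m=-1$, the substitution $p_k\to(-1)^{k+1}p_k$ turns the weight into $1/(1-y)$, and turns $-\gamma,\eta,\eta_i$ into the variables of~\cite{GGPN}. By uniqueness, \eqref{eq:const} is then the formula of~\cite[Thm.~1.4]{GGPN}. In particular, the coefficients of all the terms involving $\zeta$ or a $\zeta_i$ vanish at $m=-1$.

For $m\to\infty$, substitute $p_k\to m^{-k-1}p_k$ and multiply $L_g$ by $m^{2-2g}$. This gives the weight $(1+y/m)^m$, which tends to $e^y$. The constant term and $\zeta$ tend to $0$, while
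\[\eta_i\to\sum_k\frac{k^{k+i+1}}{k!}p_kz^k\quad(i\ge0),\qquad m^{i+1}\zeta_i\to\sum_{k\geq i}\frac{k^{k-i}}{(k-i)!}p_kz^k\quad(i\ge1).\]
These limits have independent linear parts, and $b$ is determined by $a,\alpha,\beta$. So the rescaled monomials of~\eqref{eq:const} remain linearly independent in the limit, and their coefficients have no pole at $m=\infty$. Hence~\eqref{eq:const} converges term by term to the formula of~\cite{GJV}.

Some questions are left open. The coefficients $c^{\alpha,\beta}_{a,b}(m)$ can be computed from Proposition~\ref{prop:rec} and~\eqref{eq:dilaton}, but we have no closed formula for them. Our results also require $q$ to be a polynomial. We have not classified the pairs $(G,q)$ of finite type when $q$ is an arbitrary power series.

\end{document}
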